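# A necessary and sufficient condition for the Hankel law for functions of self-adjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the hypotheses of smooth scattering theory, Pushnitski proved that as $\delta\to0$ the eigenvalues of $\varphi((H-\lambda)/\delta)-\varphi((H_0-\lambda)/\delta)$ converge to plus and minus the products of the singular values of a Hankel operator with those of $S(\lambda)-I$. We extend this law to complex $\varphi$ and characterise when it holds, for arbitrary pairs with compact resolvent difference. The main condition is that the square of the normalised resolvent difference tends to zero. We deduce a rate of convergence, the law at almost every energy for trace class perturbations, and a version at every positive energy for Schrödinger operators with $V(x)=o(|x|^{-1})$. Counterexamples show that the last two hypotheses are sharp.

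## 1. Introduction

### Notation

Throughout, $H_0$ and $H$ are self-adjoint operators in a separable Hilbert space, with resolvents $R_0(z)$ and $R(z)$. The only standing assumption is that $\mathcal R(z)=R(z)-R_0(z)$ is compact for non-real $z$. Fix $\lambda\in\mathbb R$. For complex-valued $\varphi\in C_0(\mathbb R)$ and $\delta>0$, consider the compact operator
$$A_\varphi(\delta)=\varphi\big((H-\lambda)/\delta\big)-\varphi\big((H_0-\lambda)/\delta\big).$$
Let $P_\pm$ be the Hardy projections in $L^2(\mathbb R)$, and put
$$\Gamma_\varphi=P_-\varphi P_+,\qquad M_\varphi=P_-\varphi P_++P_+\varphi P_-.$$
These operators are compact, and $\|M_\varphi\|\le\|\varphi\|_\infty$. Adding a constant to $\varphi$ changes neither $A_\varphi$ nor $M_\varphi$, so we allow this too.

Write $s_n(A)$ for the singular values of a compact operator, padded with zeros. Write $A_\pm\ge0$ for the positive and negative parts of a self-adjoint one. Set
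$$\operatorname{dist}(A,B)=\sup_n|s_n(A)-s_n(B)|,\qquad \operatorname{dist}_\pm(A,B)=\max_\pm\operatorname{dist}(A_\pm,B_\pm).$$
For operators in the same space, both quantities are at most $\|A-B\|$. Decreasing rearrangement is a contraction in $\ell^\infty$, so $\operatorname{dist}\le\operatorname{dist}_\pm$.

For a compact operator $K$, define
$$\operatorname{err}_\varphi(\delta;K)=\begin{cases}\operatorname{dist}_\pm\big(A_\varphi(\delta),M_\varphi\otimes|K|\big)&\text{if $\varphi$ is real},\\ \operatorname{dist}\big(A_\varphi(\delta),M_\varphi\otimes|K|\big)&\text{otherwise.}\end{cases}$$
Diagonalising $|K|$ and $|K'|$ gives
$$|\operatorname{err}_\varphi(\delta;K)-\operatorname{err}_\varphi(\delta;K')|\le\|\varphi\|_\infty\operatorname{dist}(K,K').\tag{1}$$

We say that **the Hankel law holds with $K_\delta$** if $\operatorname{err}_\varphi(\delta;K_\delta)\to0$ as $\delta\to0$ for every $\varphi\in C_0(\mathbb R)$. For real $\varphi$ and fixed $K$, this means that the eigenvalues of $A_\varphi(\delta)$ converge, with multiplicities, to the numbers $\pm s_m(\Gamma_\varphi)s_n(K)$.

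### Previous results

Pushnitski [P3] proved the law for real $\varphi$ with $K=S(\lambda)-I$, where $S$ is the scattering matrix. He assumed that:

- $H_0$ is semibounded, with purely absolutely continuous spectrum of constant multiplicity near $\lambda$;
- the perturbation is form compact and strongly (Hölder) $H_0$-smooth there;
- $\lambda$ lies outside an exceptional null set.

This covers Schrödinger operators with $V=O(|x|^{-1-\varepsilon})$. To my knowledge it is the best existing result on these eigenvalue limits.

Related work treats other quantities. For discontinuous functions, the essential and absolutely continuous spectra of the difference are described in [P2, PY]. The paper [P2] allows one-point and trace class hypotheses, but its answer involves only $\|S(\lambda)-I\|$. Limiting eigenvalue densities for regularised spectral projections are found in [FP1, P4]. Frank and Pushnitski [FP2, FP3] give upper bounds for $f(H)-f(H_0)$ in terms of BMO and Besov norms of $f$, under Kato smoothness assumptions. The connection with Hankel operators goes back to Peller [Pe].

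### New results

Put
$$D_\delta=2i\delta\,\mathcal R(\lambda+i\delta),\qquad \eta(z)=(2\operatorname{Im}z)^2\,\|\mathcal R(z)^2\|.$$
Thus $\eta(\lambda+i\delta)=\|D_\delta^2\|$. Our main condition is asymptotic nilpotence:
$$\|D_\delta^2\|\to0\qquad(\delta\to0).\tag{N}$$

Let $u(x)=(x+i)/(x-i)$. Let $E_N(\varphi)$ be the uniform distance from $\varphi$ to $\operatorname{span}\{u^n:|n|\le N\}$; it tends to zero as $N\to\infty$. Finally, put
$$\eta_N(\delta)=\max\Big\{\eta\Big(\lambda+i\delta\frac{1+w}{1-w}\Big):|w|\le1-\frac1{2N}\Big\}.$$

**Theorem 1.** Under the standing assumption alone, the following hold.

**(i)** For all $\varphi\in C_0(\mathbb R)$, $\delta>0$ and $N\ge1$,
$$\operatorname{err}_\varphi(\delta;D_\delta)\le4E_N(\varphi)+24N^{3/2}\|\varphi\|_\infty\,\eta_N(\delta)^{1/2}.$$

**(ii)** If (N) holds, the Hankel law holds with $D_\delta$.

**(iii)** For a compact operator $K$, the following are equivalent:

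- (a) the Hankel law holds with $K$;
- (b) $\operatorname{dist}(D_\delta,K)\to0$, and $\operatorname{err}_\varphi(\delta;K)\to0$ for the two functions $1/(1+x^2)$ and $x/(1+x^2)$;
- (c) $\operatorname{dist}(D_\delta,K)\to0$, and (N) holds.

**(iv)** For $0<\delta'<\delta$,
$$\operatorname{dist}(D_\delta,D_{\delta'})^2\le2\int_{\delta'}^\delta\eta(\lambda+iy)\,\frac{dy}y.$$
If $\int_0^1\eta(\lambda+iy)\,dy/y<\infty$, the Hankel law holds with some fixed compact $K$.

The next theorem contains that of [P3] and adds a rate. Suppose that $H=H_0+G^*JG$, where $J=J^*$ is bounded and $G(|H_0|+I)^{-1/2}$ is compact. The sum is understood as in [Y, §§1.9–1.10]; it is the form sum when $H_0$ is semibounded. Put $T(z)=GR_0(z)G^*$.

**Theorem 2.** Suppose that $T(\lambda+i\delta)\to T_+$ in norm at the single point $\lambda$, and that $I+T_+J$ is invertible. Then the Hankel law holds with
$$K=2(\operatorname{Im}T_+)^{1/2}J(I+T_+J)^{-1}(\operatorname{Im}T_+)^{1/2}.$$
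Under the assumptions of [P3], $\operatorname{dist}(K,S(\lambda)-I)=0$.

If also $\|T(z)-T_+\|\le C|z-\lambda|^\alpha$ for $z\in\mathbb C_+$ near $\lambda$, with $\alpha>0$, then $\operatorname{err}_\varphi(\delta;K)=O(\delta^\beta)$ for all $\varphi\in C_c^\infty(\mathbb R)$ and all $\beta<\alpha/2$.

In the next theorem the spectral type is arbitrary. As usual, $S(\lambda)-I$ is taken to be zero outside the essential support of the absolutely continuous spectrum.

**Theorem 3.** Let $\Omega$ be an open interval, and suppose that $f(H)-f(H_0)$ is trace class for every $f\in C_c^\infty(\Omega)$. Then, for almost every $\lambda\in\Omega$, the Hankel law holds with $S(\lambda)-I$. For $\varphi\in C_c^2(\mathbb R)$, the sequences in the law also converge in $\ell^1$. In particular, for real $\varphi\in C_c^2(\mathbb R)$,
$$\|A_\varphi(\delta)\|_1\to2\|\Gamma_\varphi\|_1\,\|S(\lambda)-I\|_1.$$

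The trace class cannot be enlarged. For every positive sequence $v_n\to0$ with $\sum v_n=\infty$, there is a pair such that $H-H_0$ is compact with nonzero eigenvalues $v_n$ and $S\equiv I$, while the law with $S(\lambda)-I$ fails at every $\lambda$ for $\varphi=1/(1+x^2)$.

The hypothesis of Theorem 3 holds with $\Omega=\mathbb R$ if, for example, $\mathcal R(i)$ is trace class.

The last theorem goes beyond short-range scattering. The potential need not be smooth, nor integrable along rays.

**Theorem 4.** Let $H_0=-\Delta$ and $H=-\Delta+V$ in $L^2(\mathbb R^d)$, $d\ge1$, with $V$ real and bounded. Let $\lambda>0$. Let $S_\rho(\lambda)$ be the scattering matrix of the truncated potential $V_\rho=V\mathbf 1_{\{|x|<\rho\}}$.

**(i)** If $|x|V(x)\to0$ as $|x|\to\infty$, then (N) holds, and the Hankel law holds with $S_{1/\delta}(\lambda)-I$.

**(ii)** If $|x|V(x)\to\gamma\in\mathbb R\setminus\{0\}$, then (N) fails, so the law fails with every fixed compact $K$. For $d=1$ it fails, already for real $\varphi$, with every family of $2\times2$ matrices, including $S_{1/\delta}(\lambda)-I$.

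## 2. An inequality for pairs of unitary operators

**Lemma 5.** Let $X$ and $Q\ge0$ be compact, with $\|X^*X-Q\|\le\tau$. Let $M$ be bounded and commute with $Q$. Then
$$\operatorname{dist}(XMX^*,MQ)\le2\tau\|M\|.$$
If $M=M^*$, the same bound holds for $\operatorname{dist}_\pm$.

*Proof.* First let $M=M^*$. Put $b=\tau\|M\|$, $X_\pm=XM_\pm^{1/2}$, and
$$A=XMX^*=X_+X_+^*-X_-X_-^*.$$
Since $M_-^{1/2}QM_+^{1/2}=0$, we have
$$\|X_+^*X_+-(MQ)_+\|\le b,\qquad\|X_-^*X_+\|\le b.$$
Fix $n$ and put $t=s_n(X_+)^2$. Then $|t-s_n((MQ)_+)|\le b$. It suffices to show that $t-b\le s_n(A_+)\le t$.

The upper bound follows from $A\le X_+X_+^*$. The lower bound is trivial if $t\le b$. If $t>b$, each unit vector $v$ in the span of the first $n$ eigenvectors of $X_+X_+^*$ can be written as $X_+h$ with $\|h\|^2\le1/t$. Hence
$$\langle Av,v\rangle\ge t-b^2/t\ge t-b,$$
and the min-max principle applies. Replacing $M$ by $-M$ treats the negative parts.

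For general $M$, apply the self-adjoint case to $X\oplus X$, $Q\oplus Q$ and $\begin{pmatrix}0&M\\M^*&0\end{pmatrix}$. ∎

The functions $e_p=\pi^{-1/2}(x-i)^{-1}u^p$, $p\in\mathbb Z$, form an orthonormal basis of $L^2(\mathbb R)$. Those with $p\ge0$ span one Hardy space, and the rest span the other. Thus, for $g=\sum_{|n|\le N}c_nw^n$, the operator $M_{g\circ u}$ has matrix
$$M_{pq}=\begin{cases}c_{p-q}&\text{if exactly one of $p,q$ is negative},\\0&\text{otherwise.}\end{cases}\tag{2}$$
Its entries vanish unless $-N\le p,q\le N-1$.

For a rank-one perturbation of the bilateral shift, $g(U)-g(U_0)$ can be built exactly from Hankel matrices; see [AP, §8]. The next proposition is a stable version of this phenomenon for arbitrary pairs.

**Proposition 6.** Let $U,U_0$ be unitary, with $D=U-U_0$ compact. Let $g$ be a trigonometric polynomial of degree at most $N$, where $N\ge1$, and put
$$\varepsilon=\max_{0\le k\le2N-2}\|DU_0^kD\|.$$
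Then
$$\operatorname{dist}\big(g(U)-g(U_0),\,M_{g\circ u}\otimes|D|\big)\le5N\sqrt\varepsilon\,\|g\|_\infty.$$
For real $g$, the same bound holds for $\operatorname{dist}_\pm$.

*Proof.* Normalise $\|g\|_\infty=1$. Both operators have norm at most $2$, so we may assume $N\sqrt\varepsilon\le1$. Let $M$ be the $2N\times2N$ matrix (2). With the polar decomposition $D=W|D|$, put
$$X_j=U_0^jW|D|^{1/2},\qquad X_{-1-j}=U_0^{-j}|D|^{1/2}\qquad(0\le j<N).$$
Let $X$ be the row operator $(X_p)_{p=-N}^{N-1}$.

*Step 1: factorisation.* For $n\ge1$,
$$U^n-U_0^n=\sum_{j+k=n-1}U^jDU_0^k.\tag{3}$$
Applying (3) again to $U^j-U_0^j$ gives
$$U^n-U_0^n=\sum_{j+k=n-1}X_jX_{-1-k}^*+\sum_{a+b+k=n-2}U^a(DU_0^bD)U_0^k.$$
Multiply by $c_n$ and sum over $1\le n\le N$.

For fixed $b$, put $m=N-1-b$. The corresponding part of the second sum is a product of three factors: a row of $m$ unitaries, the operator
$$(c_{a+b+k+2})_{a,k=0}^{m-1}\otimes DU_0^bD,$$
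and a column of $m$ unitaries. The scalar matrix is a submatrix of $M$, so this product has norm at most $m\varepsilon$. Summing over $b$ gives at most $N^2\varepsilon/2$.

Negative powers are handled by taking adjoints. Therefore
$$\|g(U)-g(U_0)-X(M\otimes I)X^*\|\le N^2\varepsilon.\tag{4}$$

*Step 2: almost orthogonality.* We have $X_p^*X_p=|D|$ for all $p$. The operator $DU_0^*=UU_0^*-I$ is normal, so $|D^*|=U_0|D|U_0^*$. It follows that
$$X_pX_p^*=U_0^{p+1}|D|U_0^{-p-1}\quad\text{for all }p.$$
For $p<q$, the number $\|X_p^*X_q\|^2$ is the spectral radius of $X_pX_p^*X_qX_q^*$. Hence
$$\|X_p^*X_q\|^2\le\big\||D|\,U_0^{q-p-1}|D^*|\big\|=\|DU_0^{q-p-1}D\|\le\varepsilon.$$
Consequently $\|X^*X-I\otimes|D|\|\le2N\sqrt\varepsilon$.

Lemma 5, applied to $M\otimes I$ and $Q=I\otimes|D|$, together with (4), bounds the required distance by $4N\sqrt\varepsilon+N^2\varepsilon\le5N\sqrt\varepsilon$. ∎

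The order $N\sqrt\varepsilon$ is optimal. To see this, take the scalars $U_0=1$, $U=e^{it}$ and $g=w^N$, and let $t\to0$.

## 3. Proof of Theorem 1

Put $U=u((H-\lambda)/\delta)$ and $U_0=u((H_0-\lambda)/\delta)$. Then $D=U-U_0=D_\delta$, and $\|D\|\le2$. The operator $D$ has the singular values of $UU_0^*-I$. The use of this ratio of Cayley transforms as an off-axis scattering matrix comes from [P1].

### Parts (i) and (ii)

For $|w|<1$, let $z=\lambda+i\delta(1+w)/(1-w)$. Direct computation gives
$$(I-wU)^{-1}=\frac1{1-w}+\frac{2i\delta w}{(1-w)^2}R(z),$$
and likewise for $U_0$. Subtracting,
$$\frac{2i\delta}{(1-w)^2}\mathcal R(z)=(I-wU)^{-1}D(I-wU_0)^{-1}=(I-wU_0)^{-1}D(I-wU)^{-1}.$$
Multiply the last two expressions, and use $\operatorname{Im}z=\delta(1-|w|^2)/|1-w|^2$. For the holomorphic function
$$\Phi_\delta(w)=D(I-wU_0)^{-2}D=\sum_{k\ge0}(k+1)w^kDU_0^kD,$$
we obtain
$$\|\Phi_\delta(w)\|\le\frac{\eta(z)}{(1-|w|)^2}\le\frac4{(1-|w|)^2}.\tag{5}$$

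For $1\le k\le2N-2$, Cauchy's estimate on $|w|=k/(k+1)$ yields
$$\|DU_0^kD\|\le e(k+1)\eta_N(\delta).$$
This bound is trivial for $k=0$. Thus $\varepsilon\le2eN\eta_N(\delta)$ in Proposition 6.

Choose $g$ of degree at most $N$ with $\|\varphi-g\circ u\|_\infty=E_N(\varphi)$, taking $g$ real if $\varphi$ is real. Then $\|g\|_\infty\le2\|\varphi\|_\infty$. Replacing $\varphi$ by $g\circ u$ changes each of $A_\varphi(\delta)$ and $M_\varphi\otimes|D|$ by at most $2E_N(\varphi)$ in norm. Hence
$$\operatorname{err}_\varphi(\delta;D_\delta)\le4E_N(\varphi)+10N\sqrt\varepsilon\,\|\varphi\|_\infty.\tag{6}$$
Since $10\sqrt{2e}<24$, part (i) follows.

Now assume (N). By (5), $\|\Phi_\delta(w)\|\to0$ for each real $w\in(-1,1)$. We claim that every Taylor coefficient of $\Phi_\delta$ tends to zero in norm.

Otherwise, there are $\delta_j\to0$ and unit vectors $f_j,h_j$ such that a fixed Taylor coefficient of $\langle\Phi_{\delta_j}(w)f_j,h_j\rangle$ stays away from zero. These scalar functions are locally uniformly bounded and tend to zero on $(-1,1)$. This contradicts Vitali's theorem.

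So $\varepsilon\to0$ for each fixed $N$. Letting $\delta\to0$ and then $N\to\infty$ in (6) proves (ii).

### Part (iii)

The implication (c)⇒(a) follows from (ii) and (1).

For (a)⇒(b), take $\varphi=u-1$. Then $A_\varphi(\delta)=D_\delta$. By (2), the only nonzero singular value of $M_\varphi$ is $1$, and it is simple. Thus $\operatorname{err}_\varphi(\delta;K)=\operatorname{dist}(D_\delta,K)$.

Assume (b). Put $a_n=s_n(K)$ and $(b_1,b_2,\dots)=(a_1^2,a_1^2,a_2^2,a_2^2,\dots)$. Since
$$u+\bar u-2=-\frac4{1+x^2},\qquad u-\bar u=\frac{4ix}{1+x^2},$$
formula (2) and assumption (b) give $s_j(D\pm D^*)^2\to b_j$. Also,
$$D^*D+DD^*=\tfrac12\big(|D+D^*|^2+|D-D^*|^2\big).$$
The triangle inequality for the Ky Fan norms therefore gives
$$\limsup_{\delta\to0}\sum_{j\le m}s_j(D^*D+DD^*)\le\sum_{j\le m}b_j\qquad(m\ge1).\tag{7}$$

Write the Schmidt expansion $D=\sum_ns_n\langle\cdot,f_n\rangle h_n$, and let $D^{(k)}$ be its $k$-th partial sum. Let $\mathcal G_\delta$ be the Gram matrix of the $2k$ vectors $s_nf_n,s_nh_n$, $n\le k$. Its nonzero eigenvalues are those of
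$$D^{(k)*}D^{(k)}+D^{(k)}D^{(k)*}\le D^*D+DD^*.$$

Let $\mathcal G$ be any limit point of $\mathcal G_\delta$ as $\delta\to0$. Its diagonal entries are $b_1,\dots,b_{2k}$. By (7), its eigenvalues $\gamma_1\ge\dots\ge\gamma_{2k}\ge0$ satisfy $\sum_{j\le m}\gamma_j\le\sum_{j\le m}b_j$ for all $m\le2k$. Summation by parts gives
$$\sum_{i,j}|\mathcal G_{ij}|^2=\sum_{j\le2k}\gamma_j^2\le\sum_{j\le2k}\gamma_jb_j\le\sum_{j\le2k}b_j^2.$$
So $\mathcal G$ is diagonal.

It follows that $s_ns_m\langle h_m,f_n\rangle\to0$ for $n,m\le k$, and hence $\|(D^{(k)})^2\|\to0$. Thus
$$\limsup_{\delta\to0}\|D^2\|\le2a_1a_{k+1}.$$
Letting $k\to\infty$ proves (N), and so (c).

### Part (iv)

Let a dot denote differentiation in $t=\log\delta$. Then $\dot U=\frac12(U^2-I)$, and likewise for $U_0$. So
$$\dot D=\tfrac12(UD+DU_0).$$
From $D^*=-U_0^*DU^*$ we get
$$D^*UD=-U_0^*D^2,\qquad DU_0D^*=-D^2U^*.$$

Let $v$ be a unit eigenvector of $P=DD^*$ with eigenvalue $s^2>0$. Write $sv=Df$ with $\|f\|=1$. Then
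$$|\langle\dot Pv,v\rangle|=\big|\operatorname{Re}\big(\langle D^*UDf,f\rangle+\langle DU_0D^*v,v\rangle\big)\big|\le2\|D^2\|.$$

The function $t\mapsto s_n(D)^2$ is Lipschitz, and $P$ is real analytic in $t$. At a point of differentiability with $s_n(D)>0$, analytic perturbation theory shows that the derivative equals $\langle\dot Pv,v\rangle$ for some such $v$. At a point of differentiability with $s_n(D)=0$, the derivative is zero. Integrating, and using $|s-s'|^2\le|s^2-s'^2|$ for $s,s'\ge0$, gives the stated inequality.

If the integral converges at zero, the sequences $(s_n(D_\delta))_n$ converge in $c_0$. Their limit is the sequence of singular values of a compact operator $K$. Moreover, $\|D^2\|$ is Lipschitz and integrable in $t$ on $(-\infty,0)$, so it tends to zero. Now apply (iii). ∎

## 4. Proof of Theorem 2

For $y=\operatorname{Im}z>0$, put $Y(z)=J(I+T(z)J)^{-1}$ and $B(z)=\operatorname{Im}T(z)$. Write $F(\zeta)=GR_0(\zeta)$ for non-real $\zeta$. The resolvent identities give
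$$\mathcal R(z)=-F(\bar z)^*Y(z)F(z),\tag{8}$$
$$yF(z)F(z)^*=yF(\bar z)F(\bar z)^*=B(z),\qquad F(z)F(\bar z)^*=T'(z).$$

Polar decomposition of $F(z)$ and $F(\bar z)$ shows that
$$s_n(D_\delta)=2s_n\big(B(z)^{1/2}Y(z)B(z)^{1/2}\big),\qquad z=\lambda+i\delta.\tag{9}$$
Hence $\operatorname{dist}(D_\delta,K)\to0$. Squaring (8) gives
$$\eta(z)\le4\|B(z)\|\,\|Y(z)\|^2\,y\|T'(z)\|.\tag{10}$$

Next,
$$\|T''(z)\|=2\|F(z)R_0(z)F(\bar z)^*\|\le2\|B(z)\|/y^2.$$
For $0<\theta<1$ and small $\delta$, Taylor's formula therefore gives
$$\delta\|T'(\lambda+i\delta)\|\le\theta^{-1}\|T(\lambda+i(1+\theta)\delta)-T(\lambda+i\delta)\|+C\theta.$$
Let $\delta\to0$ and then $\theta\to0$. By (10), condition (N) holds, and Theorem 1(iii) gives the law.

In the setting of [P3], one has $\operatorname{Im}T_+=\pi Z^*Z$ and the stationary formula
$$S(\lambda)-I=-2\pi i\,ZY(\lambda+i0)Z^*,$$
where $Z=Z(\lambda)$ is the operator defined there. Polar decomposition of $Z$ gives $\operatorname{dist}(K,S(\lambda)-I)=0$.

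Finally, assume the Hölder bound. Cauchy's estimate and (10) give $\eta(z)\le C|z-\lambda|^\alpha$ near $\lambda$. The points entering $\eta_N(\delta)$ satisfy $|z-\lambda|\le4N\delta$. Also, (9) and the inequality $\|B_1^{1/2}-B_2^{1/2}\|\le\|B_1-B_2\|^{1/2}$ give $\operatorname{dist}(D_\delta,K)=O(\delta^{\alpha/2})$.

For $\varphi\in C_c^\infty(\mathbb R)$, we have $E_N(\varphi)=O(N^{-m})$ for every $m$. Theorem 1(i) and (1) thus give, for small $N\delta$,
$$\operatorname{err}_\varphi(\delta;K)\le C_mN^{-m}+CN^{3/2}(N\delta)^{\alpha/2}.$$
Take $N=\lceil\delta^{-\sigma}\rceil$ with $\sigma>0$ small, and then $m$ large. ∎

## 5. Proof of Theorem 3

We use the following classical facts from trace class scattering theory ([BE]; [Y, Chapters 5–7]). Let $L=L_0+G^*JG$, with $G$ Hilbert–Schmidt and $J=J^*$ bounded. Let $\mathcal F$ be a direct integral representation of the absolutely continuous part of $L_0$, extended by zero on the singular part.

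1. For every Hilbert–Schmidt $G_1$, the formula $Z_{G_1}(\lambda)v=(\mathcal FG_1^*v)(\lambda)$ defines Hilbert–Schmidt operators for almost every $\lambda$. For almost every $\lambda$,
$$\operatorname{Im}\big(G_1(L_0-\lambda-i\delta)^{-1}G_1^*\big)\to\pi Z_{G_1}(\lambda)^*Z_{G_1}(\lambda)\quad\text{in trace norm}.$$
2. For almost every $\lambda$, the norm limit $T_+$ exists and $I+T_+J$ is invertible.
3. The wave operators exist and are complete. For almost every $\lambda$, the scattering matrix is $I-2\pi iZ_G(\lambda)Y(\lambda+i0)Z_G(\lambda)^*$.

*Localisation.* Fix a bounded open interval $\Lambda$ with $\overline\Lambda\subset\Omega$. Choose real $\chi,f\in C_c^\infty(\Omega)$ with $\chi=1$ on $\Lambda$ and $f(x)=x$ on $\operatorname{supp}\chi$. Put
$$L=f(H),\qquad L_0=f(H_0),\qquad\Pi=\mathbf 1_\Lambda(H_0).$$
Factor the trace class operator $L-L_0$ as $G^*JG$ with $G$ Hilbert–Schmidt. Tildes will refer to the pair $L_0,L$, as will $T$, $Y$ and $B$.

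The projection $\Pi$ reduces $L_0$, and $L_0=H_0$ on its range. Choose $\mathcal F$ as the direct sum of representations on $\operatorname{Ran}\Pi$ and on its orthogonal complement.

Let $v\in\operatorname{Ran}\Pi$ be absolutely continuous. Compactness of $\chi(H)-\chi(H_0)$ gives
$$e^{-itL_0}v=e^{-itH_0}v=\chi(H)e^{-itH_0}v+o(1)\qquad(t\to\pm\infty).$$
Also $e^{itL}\chi(H)=e^{itH}\chi(H)$. Hence the local wave operators of $H_0,H$ on $\Lambda$ exist and agree on $\operatorname{Ran}\Pi$ with those of $L_0,L$. Interchanging $H$ and $H_0$ gives completeness. Thus $S(\lambda)$ is the corresponding diagonal block of $\widetilde S(\lambda)$:
$$S(\lambda)-I=-2\pi iZ_{G\Pi}(\lambda)Y(\lambda+i0)Z_{G\Pi}(\lambda)^*\quad\text{for a.e. }\lambda\in\Lambda.\tag{11}$$

Fix $\lambda\in\Lambda$ at which (11), fact 2, and fact 1 for $G$ and $G\Pi$ all hold, and which is not an eigenvalue of $L$. This excludes only a null set.

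*The law.* Put $r_\delta(x)=2i\delta/(x-\lambda-i\delta)$. Then $r_\delta=\chi\cdot(r_\delta\circ f)+O(\delta)$ uniformly. Moreover, $r_\delta(L)$ and its adjoint tend strongly to zero. Since $\chi(H)-\chi(H_0)$ is compact, we obtain, in norm,
$$D_\delta=\chi(H_0)\widetilde D_\delta+o(1)=\widetilde D_\delta\chi(H_0)+o(1).$$

The operators $(\chi(H_0)-\Pi)(L_0-\lambda\pm i\delta)^{-1}$ are uniformly bounded, and $\|G(L_0-\lambda\pm i\delta)^{-1}\|=O(\delta^{-1/2})$. By (8), replacing $\chi(H_0)$ by $\Pi$ therefore costs $O(\delta^{1/2})$. Consequently
$$D_\delta=\Pi\widetilde D_\delta\Pi+o(1),\qquad D_\delta^2=\Pi\widetilde D_\delta^2\Pi+o(1).$$

Section 4 shows that $\|\widetilde D_\delta^2\|\to0$, so (N) holds. Formula (9) applies to $\Pi\widetilde D_\delta\Pi$ with $B(z)$ replaced by $\operatorname{Im}(G\Pi(L_0-z)^{-1}\Pi G^*)$. Fact 1 and (11) then give $\operatorname{dist}(D_\delta,S(\lambda)-I)\to0$. Theorem 1(iii) proves the law.

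*Convergence in $\ell^1$.* Let $\varphi\in C_c^2(\mathbb R)$. For small $\delta$,
$$A_\varphi(\delta)=\big(\chi(H)-\chi(H_0)\big)\varphi\big((L-\lambda)/\delta\big)+\chi(H_0)\widetilde A_\varphi(\delta).$$
The first term tends to zero in trace norm. Indeed, its first factor is trace class, while its second factor and the adjoint of that factor tend strongly to zero.

By (9), $s_{2n-1}(\widetilde D_\delta)\le Cs_n(B(\lambda+i\delta))$, and $B(\lambda+i\delta)$ converges in trace norm. Hence $\widetilde D_\delta$ is bounded in trace norm. It can also be approximated in that norm, uniformly for small $\delta$, by operators of bounded rank.

Now $\varphi=\sum c_nu^n$ with $\sum|nc_n|<\infty$. By (3), $\widetilde A_\varphi(\delta)$ has the same approximation property. Therefore
$$\lim_{m\to\infty}\limsup_{\delta\to0}\sum_{n>m}s_n(A_\varphi(\delta))=0.$$
Together with termwise convergence, this gives convergence in $\ell^1$.

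*Sharpness.* Since $\sum v_n=\infty$, we can choose real $a_n$ such that every real number lies in infinitely many intervals $[a_n,a_n+v_n/4]$. To do so, cover $[-1,1],[-2,2],\dots$ successively by finite blocks of these intervals. In $\ell^2\oplus L^2(\mathbb R)$, take
$$H_0=\operatorname{diag}(a_n)\oplus x,\qquad H=\operatorname{diag}(a_n+v_n)\oplus x.$$
The wave operators exist and are complete, and $S\equiv I$. But if $\lambda\in[a_n,a_n+v_n/4]$ and $\varphi=1/(1+x^2)$, then
$$\|A_\varphi(v_n)\|\ge\frac{16}{17}-\frac{16}{25}>\frac14.$$
So $\|A_\varphi(\delta)\|$ does not tend to zero at any $\lambda$. ∎

## 6. Proof of Theorem 4

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\mathbb B_\rho=\{|x|<\rho\}$. Let $H_\rho=-\Delta+V_\rho$, with resolvent $R_\rho$. The quantities $\mathcal R_\rho$, $\eta^\rho$ and $D_\delta^\rho$ refer to the pair $H_0,H_\rho$. Constants may depend on $V,\lambda,d$, but not on $\rho$ or $y$.

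**Lemma 7.** For $z=\lambda+iy$ with $0<y\le1$,
$$\eta^\rho(z)\le Cy\,\|\langle x\rangle V_\rho R_\rho(z)\|.$$

*Proof.* The relation $[H_0,x\cdot\nabla]=2H_0$ gives, on Schwartz functions,
$$2zR_0^2=\sum_j\big(x_j\partial_jR_0-R_0\partial_jx_j\big)+(d-2)R_0.$$
After multiplication on both sides by the compactly supported function $V_\rho$, this extends to an identity between bounded operators. Now multiply on both sides by $R_\rho$, and use $\mathcal R_\rho=-R_\rho V_\rho R_0=-R_0V_\rho R_\rho$. We get
$$2z\mathcal R_\rho^2=\sum_j\Big((\mathcal R_\rho\partial_j)(x_jV_\rho R_\rho)-(R_\rho x_jV_\rho)(\partial_j\mathcal R_\rho)\Big)-(d-2)\mathcal R_\rho V_\rho R_\rho.$$

The operators $\mathcal R_\rho$, $\partial_j\mathcal R_\rho$ and the bounded extension of $\mathcal R_\rho\partial_j$ have norm at most $C/y$. Since $R_\rho(z)$ and $R_\rho(\bar z)$ differ by a unitary factor, $\|R_\rho x_jV_\rho\|=\|x_jV_\rho R_\rho\|$. Finally, $|z|\ge\lambda>0$. ∎

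**Lemma 8.** Suppose that $|x|V(x)\to0$. There is a function $\kappa(\rho)\to0$ as $\rho\to\infty$ such that, for large $\rho$ and $0<y\le1/\rho$,
$$y\,\|\langle x\rangle V_\rho R_\rho(\lambda+iy)\|\le\kappa(\rho)(y\rho)^{1/2}.$$

*Proof.* We use a multiplier of Morawetz–Lavine type. Let $\|f\|=1$, and put
$$v=yR_\rho(\lambda+iy)f,\qquad h=(H_\rho-\lambda)v.$$
Then $\|h\|\le y$ and $\|v\|_{H^1}\le C$.

Let $a=\rho^2\langle x/\rho\rangle$ and $\omega=\langle x/\rho\rangle^{-3}$. These functions satisfy
$$\nabla^2a\ge\omega I,\qquad|\nabla a|\le\min(|x|,\rho),\qquad0\le\Delta a\le d,\qquad|\Delta^2a|+|\Delta\omega|\le C\rho^{-2}\omega.$$
For $m=2\nabla a\cdot\nabla v+(\Delta a-\omega)v$, integration by parts gives
$$\begin{aligned}\operatorname{Re}\int(-\Delta v-\lambda v)\bar m={}&\int\Big(2\langle\nabla^2a\,\nabla v,\nabla v\rangle-\omega|\nabla v|^2\Big)\\&+\int\Big(\lambda\omega+\tfrac12\Delta\omega-\tfrac12\Delta^2a\Big)|v|^2.\end{aligned}$$
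This is valid for $v\in H^2$ by density, since all coefficients are bounded.

For large $\rho$, the right side is at least $c\|v\|_{H^1(\mathbb B_\rho)}^2$. Since $-\Delta v-\lambda v=h-V_\rho v$, the left side is at most
$$Cy\rho+C\|\langle x\rangle V_\rho v\|\,\|v\|_{H^1(\mathbb B_\rho)}.$$
Hence
$$\|v\|_{H^1(\mathbb B_\rho)}^2\le C\big(y\rho+\|\langle x\rangle V_\rho v\|^2\big).\tag{12}$$

Suppose that the lemma is false. Then there are $c_0>0$, $\rho_j\to\infty$, $y_j\le1/\rho_j$ and vectors $v_j$ as above with
$$t_j:=\|\langle x\rangle V_{\rho_j}v_j\|\ge c_0(y_j\rho_j)^{1/2}.$$
Put $w_j=v_j/t_j$. By (12), $\|w_j\|_{H^1(\mathbb B_{\rho_j})}\le C$. Also,
$$\|(H_{\rho_j}-\lambda)w_j\|\le c_0^{-1}(y_j/\rho_j)^{1/2}\to0.$$

By Rellich's compactness theorem, a subsequence converges in $L^2_{\rm loc}$ to some $w\in H^1(\mathbb R^d)$ with $(-\Delta+V-\lambda)w=0$. Kato's theorem says that $-\Delta+V$ has no positive eigenvalues when $V$ is bounded and $|x|V(x)\to0$; see [K] and [RS, Theorem XIII.58]. Thus $w=0$.

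On the other hand, for every $r>0$,
$$1=\|\langle x\rangle V_{\rho_j}w_j\|\le C\|w_j\|_{L^2(\mathbb B_r)}+C\sup_{|x|\ge r}\langle x\rangle|V(x)|.$$
Letting $j\to\infty$ and then $r\to\infty$ gives a contradiction. ∎

### Proof of Theorem 4(i)

Put $\rho=1/\delta$. Lemmas 7 and 8 give
$$\eta^\rho(\lambda+iy)\le C\kappa(\rho)(y\rho)^{1/2}\qquad(0<y\le\delta).\tag{13}$$
The resolvent identity gives
$$\|D_\delta-D_\delta^\rho\|\le2\rho\,\|V-V_\rho\|_\infty\to0.\tag{14}$$
Taking $y=\delta$ in (13) and using (14) proves (N).

For fixed $\rho$, the pair $H_0,H_\rho$ satisfies the assumptions of [P3] at every positive energy; see [P3, §2.5]. Section 4 therefore gives $\operatorname{dist}(D_y^\rho,S_\rho(\lambda)-I)\to0$ as $y\to0$. By Theorem 1(iv) and (13),
$$\operatorname{dist}\big(D_\delta^\rho,S_\rho(\lambda)-I\big)^2\le2\int_0^\delta\eta^\rho(\lambda+iy)\frac{dy}y\le C\kappa(\rho).$$
Together with (14), this gives $\operatorname{dist}(D_\delta,S_{1/\delta}(\lambda)-I)\to0$. Theorem 1(ii) and (1) complete the proof. ∎

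### Proof of Theorem 4(ii)

Let $k=\sqrt\lambda$, and define the unitary operator $(\mathcal U_\delta f)(x)=\delta^{d/2}e^{ikx_1}f(\delta x)$. Then
$$\mathcal L_\delta:=\mathcal U_\delta^*\frac{H-\lambda}\delta\,\mathcal U_\delta=-\delta\Delta-2ik\partial_1+\delta^{-1}V(x/\delta).$$
Write $x=(t,x')$. On $L^2(\{t>0\})$, define the bounded operator
$$(Q_\gamma f)(t,x')=\frac i{2k}\int_0^te^{-(t-s)/(2k)}e^{-i\theta(s,t)}f(s,x')\,ds,\qquad\theta(s,t)=\frac\gamma{2k}\int_s^t\frac{dr}{\sqrt{r^2+|x'|^2}}.$$

Let $f\in C_c^\infty(\{t>0\})$. The function $v=Q_\gamma f$, extended by zero, belongs to $H^2$, vanishes near the origin, and solves
$$(-2ik\partial_1+\gamma/|x|-i)v=f.$$
Since $\delta^{-1}V(x/\delta)\to\gamma/|x|$ uniformly away from the origin, $(\mathcal L_\delta-i)v\to f$. Hence $(\mathcal L_\delta-i)^{-1}f\to Q_\gamma f$.

By density, this holds for all $f\in L^2(\{t>0\})$. The same argument applies to $H_0$, with $\gamma=0$. Thus $\mathcal U_\delta^*D_\delta\mathcal U_\delta$ converges strongly on this subspace to $2i(Q_\gamma-Q_0)$. The limit preserves the subspace, so the squares also converge strongly there.

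For fixed $x'$ and $t>s>0$, the kernel of $(Q_\gamma-Q_0)^2$ is
$$-\frac{e^{-(t-s)/(2k)}}{4k^2}\int_s^t\big(e^{-i\theta(r,t)}-1\big)\big(e^{-i\theta(s,r)}-1\big)\,dr.$$
As $t\downarrow s$, the integral is asymptotic to
$$-\frac{\gamma^2(t-s)^3}{24k^2(s^2+|x'|^2)}.$$
So $(Q_\gamma-Q_0)^2\ne0$, and $\liminf_{\delta\to0}\|D_\delta^2\|>0$. By Theorem 1(iii), the law fails with every fixed compact $K$.

Finally, let $d=1$. Suppose that the law held for $1/(1+x^2)$ and $x/(1+x^2)$ with some family of $2\times2$ matrices. For both functions $M_\varphi$ has rank two. Hence $s_5(D_\delta\pm D_\delta^*)\to0$, and so $s_9(D_\delta)\to0$. The strong limit $2i(Q_\gamma-Q_0)$ would then have rank at most eight.

However, the kernel of $Q_\gamma-Q_0$ is nonzero for small $t-s>0$. For each of nine disjoint intervals in $(0,\infty)$, we can therefore choose a function supported in that interval whose image does not vanish identically there. Each image vanishes to the left of its interval, so the nine images are linearly independent. This is a contradiction. ∎

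## References

[AP] A. B. Aleksandrov, V. V. Peller, *Functions of operators under perturbations of class $\mathbf S_p$*, arXiv:0908.3623.

[BE] M. Sh. Birman, S. B. Èntina, *The stationary approach in abstract scattering theory*, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 401–430.

[FP1] R. L. Frank, A. Pushnitski, *The spectral density of a product of spectral projections*, arXiv:1409.1206.

[FP2] R. L. Frank, A. Pushnitski, *Kato smoothness and functions of perturbed self-adjoint operators*, arXiv:1901.04731.

[FP3] R. L. Frank, A. Pushnitski, *Schatten class conditions for functions of Schrödinger operators*, arXiv:1901.05789.

[K] T. Kato, *Growth properties of solutions of the reduced wave equation with a variable coefficient*, Comm. Pure Appl. Math. 12 (1959), 403–425.

[Pe] V. V. Peller, *Hankel operators in perturbation theory of unitary and self-adjoint operators*, Funct. Anal. Appl. 19 (1985), 111–123.

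[P1] A. Pushnitski, *The spectral shift function and the invariance principle*, J. Funct. Anal. 183 (2001), 269–320.

[P2] A. Pushnitski, *Spectral theory of discontinuous functions of self-adjoint operators: essential spectrum*, arXiv:0907.3370.

[P3] A. Pushnitski, *Scattering matrix and functions of self-adjoint operators*, J. Spectr. Theory 1 (2011), 221–236; arXiv:1008.1215.

[P4] A. Pushnitski, *The spectral density of a difference of spectral projections*, arXiv:1409.1728.

[PY] A. Pushnitski, D. Yafaev, *Spectral theory of discontinuous functions of self-adjoint operators and scattering theory*, J. Funct. Anal. 259 (2010), 1950–1973.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[Y] D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, American Mathematical Society, 1992.
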